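\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
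\newcommand{\cO}{\mathcal{O}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cups}{Cups}

\title[Double centralizers in mixed skew Howe duality]{The double centralizer property in mixed quantum skew Howe duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Queffelec and Sartori constructed commuting actions of $U_q(\gl_{m|n})$ and $\Ud_q(\gl_{r+s})$ on a sum of tensor products of $r$ exterior powers of the vector representation and $s$ dual exterior powers. They proved that the second action generates the centralizer of the first, and expected the converse. We show that the converse holds in all degrees if and only if $m=0$, $n<\max(r,s)$ or $n\geq r+s$. In the remaining cases we determine exactly the degrees and the blocks in which it fails, and we give generators for the centralizer.
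\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

About a century ago Schur discovered that the general linear group and the symmetric group, acting on a tensor power of a vector space, generate each other's centralizer. Howe \cite{How89} later developed a general theory of such dual pairs. Its skew version for $(\gl_m,\gl_k)$ became, with the work of Cautis, Kamnitzer and Morrison \cite{CKM14}, a tool for presenting categories of representations of quantum groups. Quantum super analogues are by now well understood \cite{QS19,TVW17,Zha20,LYZ25}. In these dualities, as long as no dual representations occur, the module is semisimple, so that each of the two centralizer statements implies the other.

Link invariants, however, also require the dual of the vector representation. For this reason Queffelec and Sartori \cite{QS19} introduced \emph{mixed} skew Howe duality. Let $V$ be the vector representation of $U_q(\gl_{m|n})$ over $\C(q)$, fix $r,s\geq1$ and $N\in\Z$, and consider
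\begin{equation}\label{eq:W}
W^{q,N}=\bigoplus_{\sum a_i-\sum b_j=N}(\ext_q^{b_1}V)^*\otimes\dots\otimes(\ext_q^{b_s}V)^*\otimes\ext_q^{a_1}V\otimes\dots\otimes\ext_q^{a_r}V .
\end{equation}
They defined an action of the idempotented quantum group $\Ud_q(\gl_{r+s})$ on this space and proved that it generates the centralizer of $U_q(\gl_{m|n})$ \cite[Main Theorem~2]{QS19}. Since \eqref{eq:W} is in general not semisimple, the opposite statement does not follow. It is formulated as an expectation right after \cite[Theorem~7.7]{QS19}.

\emph{The purpose of this paper} is to settle this question for all values of $m,n,r,s$ and $N$, and to describe the centralizer when the answer is negative.

\subsection*{The double centralizer property}
The centralizer of $\Ud_q(\gl_{r+s})$ is in general an infinite product of algebras, so the question has to be understood as one of density. We say that the \emph{double centralizer property} holds for $W^{q,N}$ if every $\Ud_q(\gl_{r+s})$--endomorphism agrees, on any given finite-dimensional subspace, with the action of some element of $U_q(\gl_{m|n})$.

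\begin{maintheorem}[See corollary~\ref{cor:main}]\label{main:1}
The double centralizer property fails for $W^{q,N}$ if and only if the following three conditions hold:
\begin{enumerate}[(a)]
\item $m\geq1$ and $\max(r,s)\leq n<r+s$;
\item $n>r$ or $N>r-s(m+1)$;
\item $n>s$ or $N<r(m+1)-s$.
\end{enumerate}
In particular, it holds for every $N$ if and only if $m=0$, $n<\max(r,s)$ or $n\geq r+s$.
\end{maintheorem}

\subsection*{Blocks and the missing intertwiners}
The central characters of $U_q(\gl_{r+s})$ decompose \eqref{eq:W} into summands $W^q[\nu]$, labeled by multisets $\nu$ of $r+s$ integers (see section~\ref{sec:blocks}). Let $I=\{1,\dots,r+s+m-n\}$. We call $\nu$ \emph{critical} if no entry occurs three times, all repeated entries lie in $I$, and
\begin{equation}\label{eq:critical}
j_\times<r+s-n,\qquad j_-\leq n-r,\qquad j_+\leq n-s .
\end{equation}
Here $j_\times$ counts the repeated values, while $j_-$ and $j_+$ count the entries to the left and to the right of $I$. Every $U_q(\gl_{m|n})$--composition factor $L$ of $W^q[\nu]$ has a multiplicity module $M(L)$, which is a $\Ud_q(\gl_{r+s})$--summand of $W^q[\nu]$. An isomorphism $M(L)\cong M(L')$ with $L\not\cong L'$ can never come from $U_q(\gl_{m|n})$. It turns out that this is the only obstruction:

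\begin{maintheorem}[See theorem~\ref{thm:quantum}]\label{main:2}
Let $C^q[\nu]$ be the centralizer of $\Ud_q(\gl_{r+s})$ on $W^q[\nu]$ and let $A^q[\nu]\subseteq C^q[\nu]$ be the image of $U_q(\gl_{m|n})$. Then $A^q[\nu]=C^q[\nu]$ if and only if $\nu$ is not critical.

For $\nu$ critical, let $\kappa=r+s-n-j_\times$ and let $f$ be the number of non-repeated entries of $\nu$ in $I$. Then there are $\binom{f}{\kappa-1}$ isomorphisms $M(L)\to M(L')$ with $L\not\cong L'$ which, together with their inverses and the identity, generate $C^q[\nu]$ as an $A^q[\nu]$--bimodule.
\end{maintheorem}

\subsection*{Differential operators and crossingless matchings}
At $q=1$ the space \eqref{eq:W} is part of the tensor product of a finite-dimensional $\gl_{r+s}$--module with the oscillator representation of $(\gl_n,\gl_{r+s})$. An intertwiner comes from $\gl_{m|n}$ exactly when it is given by polynomial differential operators. We decide when this happens with the diagram calculus of Brundan and Stroppel \cite{BS10,BS11} for parabolic category $\cO$. A theorem of Geer \cite{Gee06,Gee07} then brings us back to generic $q$.

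This is a variant of Kostant's problem, and it has several relatives. Differential operators on the invariant part of the oscillator representation were studied by Levasseur and Stafford \cite{LS89}. Our obstruction comes from two nests of cups which are not separated by a ray; the same configuration governs Kostant's problem for fully commutative permutations, by work of Mackaay, Mazorchuk and Miemietz \cite{MMM24}. A similar borderline case appears for covers of arc algebras in \cite{BDD24}. For the walled Brauer algebra on mixed tensor space, one centralizer statement is in \cite{BS12} and the other is proved in a semisimple range in \cite{Rie23}. Finally, \cite{Wan26} is concerned with centralizers inside a quantized Weyl superalgebra, whereas our question is about all linear operators on the module.

\subsection*{Structure of the paper}
Section~\ref{sec:setup} fixes the notation and describes the case $q=1$ as a Fock space. In section~\ref{sec:proj} we recall projective functors and their diagrams. Section~\ref{sec:diff} introduces our main tool, a category of differential maps, and in section~\ref{sec:classical} we use it to compute the centralizer for $q=1$. In section~\ref{sec:quantum} we pass to the quantum case and prove the two main theorems.

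\section{The mixed exterior algebra}\label{sec:setup}

\subsection{Conventions}
We fix $m,n\geq0$, not both zero, and $r,s\geq1$. (For $rs=0$ one has the semisimple duality \cite[Theorem~4.2]{QS19}.) We set
\[
\g=\gl_{m|n},\quad d=m-n,\quad k=r+s,\quad \ell=k-n,\quad h=k+d=\ell+m,
\]
so that $I=\{1,\dots,h\}$. For $U_q(\g)$ we follow \cite[Section~3]{QS19}. In our modules the parity of a vector is determined by its weight, so we do not keep track of it.

The summand of \eqref{eq:W} with exponents $b_j,a_i$ is denoted by $W^q_\lambda$, where
\begin{equation}\label{eq:lambda}
\lambda=(d-b_1,\dots,d-b_s,a_1,\dots,a_r),
\end{equation}
and we put $W^q=\bigoplus_\lambda W^q_\lambda$. Our degree $N$ is the $N+ds$ of \cite{QS19}.

\begin{theorem}[{\cite[Theorem~7.7]{QS19}}]\label{thm:QS}
There is an action of $\Ud_q(\gl_k)$ on $W^q$ with weight spaces $W^q_\lambda$ whose image is $\bigoplus_{\lambda,\lambda'}\Hom_{U_q(\g)}(W^q_\lambda,W^q_{\lambda'})$.
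\end{theorem}

In \cite{QS19} the dual factors may be placed in arbitrary positions. By the braiding and theorem~\ref{thm:QS}, this affects neither the image of $U_q(\g)$ nor the centralizer of $\Ud_q(\gl_k)$. With our order, the weights in each degree are bounded above.

\subsection{Blocks}\label{sec:blocks}
A \emph{block} is a multiset $\nu$ of $k$ integers. The block of a highest weight $\lambda$ consists of the numbers
\[
\nu_u=\lambda_u+k+1-u\qquad(1\leq u\leq k).
\]
Blocks label the integral central characters, so $W^q=\bigoplus_\nu W^q[\nu]$. The summand $W^q[\nu]$ lies in degree
\begin{equation}\label{eq:degree}
N=\textstyle\sum_u\nu_u-sd-\binom{k+1}{2}.
\end{equation}
If all multiplicities are at most $2$, we draw $\nu$ by marking each integer with $\circ$, with a \emph{bullet} $\bullet$ or with a \emph{cross} $\times$, according to whether its multiplicity is $0$, $1$ or $2$. Thus a critical block has all its crosses in $I$ and satisfies \eqref{eq:critical}.

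We will see that the algebras $A^q[\nu]\subseteq C^q[\nu]$ are finite-dimensional. For a simple $A^q[\nu]$--module $L$ with primitive idempotent $e$, the \emph{multiplicity module} is $M(L)=eW^q[\nu]$. If $A^q[\nu]=C^q[\nu]$, then an isomorphism $M(L)\cong M(L')$ makes the two idempotents conjugate, so that $L\cong L'$.

We write $W$, $W_\lambda$, $W[\nu]$, $A[\nu]$, $C[\nu]$ for the corresponding objects for $\g$ and $\gl_k$ over $\C$. \emph{Until section~\ref{sec:quantum} we work with $q=1$.}

\subsection{The Fock space}
Consider generators $\psi_{iu},\psi^*_{iu}$ with $1\leq i\leq m+n$ and $1\leq u\leq k$. Those with $i\leq m$ generate a Clifford algebra and those with $i>m$ a Weyl algebra $\cD$, the only nonzero (anti)commutators being
\[
\psi^*_{iu}\psi_{iu}+\psi_{iu}\psi^*_{iu}=1\quad(i\leq m),\qquad \psi^*_{iu}\psi_{iu}-\psi_{iu}\psi^*_{iu}=1\quad(i>m).
\]
Let $\cA$ be the tensor product of these two algebras. Then $W$ is the Fock module generated by a vector killed by the $\psi_{iu}$ with $u\leq s$ and by the $\psi^*_{iu}$ with $u>s$. The Lie algebra $\gl_k$ acts by $e_{uv}=\sum_i\psi_{iu}\psi^*_{iv}$, with weight spaces $W_\lambda$. The superalgebra $\g$ acts by the elements $\sum_u\psi_{iu}\psi^*_{ju}$, up to signs and additive constants.

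The adjoint action of $\gl_k$ on $\cA$ integrates to $GL_k$. The first fundamental theorems for $GL_k$ \cite{How89} and for $\gl_{m|n}$ \cite{Ser01} say that the invariants in $\operatorname{gr}\cA$ are generated by the quadratic ones. By induction on the filtration degree,
\begin{equation}\label{eq:FFT}
\cA^{GL_k}\text{ is the image of }U(\g),\qquad \cA^{\g}\text{ is the image of }U(\gl_k).
\end{equation}

\begin{lemma}\label{lem:classicalQS}
The image of $\Ud(\gl_k)$ in $\End(W)$ is $\bigoplus_{\lambda,\lambda'}\Hom_\g(W_\lambda,W_{\lambda'})$.
\end{lemma}

\begin{proof}
An intertwiner is an invariant in $W_{\lambda'}\otimes W_\lambda^*$. Realize $W_{\lambda'}$ by creation operators and $W_\lambda^*$ by annihilation operators. This gives an element of $\cA^\g$ which restricts to the given map on $W_\lambda$, and we can apply \eqref{eq:FFT}.
\end{proof}

\subsection{The oscillator representation}
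Let $Z=\C^k$, with basis $z_1,\dots,z_k$. We have
\[
W=\Lambda_m\otimes\Omega,\qquad \cA=\End(\Lambda_m)\otimes\cD,
\]
where $\Lambda_m\cong(\ext Z)^{\otimes m}$ as a $\gl_k$--module and $\Omega$ is the Fock module of $\cD$.

\begin{theorem}[\cite{KV78,How89}]\label{thm:KV}
As a $\gl_n\oplus\gl_k$--module, $\Omega=\bigoplus_\sigma R_\sigma\otimes L(\sigma)$. The sum is over the dominant weights
\[
\sigma=(\alpha_1,\dots,\alpha_a,0,\dots,0,-\beta_b,\dots,-\beta_1)\in\Z^n
\]
with $a\leq r$ positive and $b\leq s$ negative entries. Here $R_\sigma$ is the simple $\gl_n$--module of highest weight $\sigma$, and $L(\sigma)$ is the simple $\gl_k$--module of highest weight $(-n-\beta_s,\dots,-n-\beta_1,\alpha_1,\dots,\alpha_r)$, where $\alpha$ and $\beta$ are padded with zeros.
\end{theorem}

\section{Projective functors}\label{sec:proj}

\subsection{Parabolic category $\cO$}
Let $\cO$ be the integral parabolic category $\cO$ of $\gl_k$ for the Levi subalgebra $\gl_s\oplus\gl_r$, and let $\cO_\nu$ be its part with central character $\nu$. It contains the modules $\Lambda_m\otimes L(\sigma)$. Following \cite{BS11}, we draw the simple module of highest weight $\lambda$ by putting $\vee$ at $\nu_1>\dots>\nu_s$ and $\wedge$ at $\nu_{s+1}>\dots>\nu_k$. The points carrying both labels are the crosses. The labels of the bullets, read from left to right, form the \emph{word} of the module. A simple module is determined by its block and its word.

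By \eqref{eq:lambda}, a composition factor of $W$ has no $\wedge$ at points $\leq0$ and no $\vee$ at points $>h$. So if $W[\nu]\neq0$, then $\nu$ has multiplicities at most $2$ and its crosses lie in $I$.

A \emph{projective functor} between two blocks is a direct summand of $F\otimes-$, with $F$ a finite-dimensional rational module. It is important for us to regard it as a functor on \emph{all} $\gl_k$--modules with the given generalized central character, and not only on $\cO$. By \cite[\S3]{BG80}, projective functors decompose uniquely into indecomposable ones. Moreover, the indecomposable ones induce linearly independent operators on the Grothendieck group of the full BGG category.

\subsection{Crossingless matchings}
Let $\cF_i$ be the summand of $Z\otimes-$ which changes one entry of the block from $i$ to $i+1$, and let $\cE_i$ be its biadjoint, a summand of $Z^*\otimes-$. We also use the divided powers, given by $\cF_i^2\cong(\cF_i^{(2)})^{\oplus2}$ and $\cE_i^2\cong(\cE_i^{(2)})^{\oplus2}$. At the points $i,i+1$ these \emph{elementary} functors act by
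\[
\cF_i\colon\ {\bullet}{\circ}\to{\circ}{\bullet},\quad {\times}{\bullet}\to{\bullet}{\times},\quad {\times}{\circ}\to{\bullet}{\bullet},\quad {\bullet}{\bullet}\to{\circ}{\times};\qquad \cF_i^{(2)}\colon\ {\times}{\circ}\to{\circ}{\times},
\]
and $\cE_i$, $\cE_i^{(2)}$ act by the reversed arrows.

A \emph{matching} from $\nu$ to $\nu'$ is a crossingless pairing of the bullets of $\nu$, drawn at the bottom, and the bullets of $\nu'$, drawn at the top. A \emph{cap} joins two bottom bullets and a \emph{cup} two top bullets. A matching with neither is a \emph{move}. We write $t^*$ for the reflection of $t$, and $t't$ for the composite with closed circles erased. Each elementary functor has an obvious matching: a cup if it creates two bullets, a cap if it removes two, and a move otherwise.

Every matching $t$ is a composite of elementary ones without closed circles: first caps, then moves, then cups, with moves in between where needed. We choose such a composite and call the resulting functor $\theta_t$.

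The parabolic Verma modules identify the Grothendieck group $[\cO]$ with $\ext^s\bbV\otimes\ext^r\bbV$, where $\bbV$ has a basis indexed by $\Z$. In this basis a move keeps the word, a cup inserts $\vee\wedge+\wedge\vee$, and a cap deletes $\vee\wedge$ or $\wedge\vee$ and kills $\vee\vee$ and $\wedge\wedge$. So a composite of elementary functors with matching $t$ and $c$ closed circles acts on $[\cO]$ as $2^c[\theta_t]$.

\begin{theorem}[{\cite[Theorems~1.1, 1.2]{BS11}, \cite[Theorems~3.6, 4.11]{BS10}}]\label{thm:BS}
\leavevmode
\begin{enumerate}[(i)]
\item The nonzero restrictions to $\cO$ of the functors $\theta_t$ are indecomposable and pairwise non-isomorphic. The restriction of any projective functor is a direct sum of these.
\item A move sends a simple module to the simple module with the same word. A cap on two consecutive letters deletes them if they are $\vee\wedge$, and otherwise sends the simple module to zero.
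\end{enumerate}
\end{theorem}

We need to know that isomorphisms between such functors exist before restricting to $\cO$. Write $\theta\simeq\theta'$ if the projective functors $\theta$ and $\theta'$ become isomorphic after deleting their indecomposable summands which vanish on $\cO$.

\begin{lemma}\label{lem:lift}
If $\theta$ and $\theta'$ induce the same map on $[\cO]$, then $\theta\simeq\theta'$.
\end{lemma}

\begin{proof}
We use rational coefficients. Verma modules identify the Grothendieck group of the integral BGG category with $\bbV^{\otimes k}$, and its weight spaces are the blocks. Projective functors commute with the permutations of the tensor factors, so their classes lie in the Schur algebra $\mathsf S=\bigoplus_{\nu,\nu'}\Hom_{\mathfrak S_k}(\bbV^{\otimes k}_\nu,\bbV^{\otimes k}_{\nu'})$. By Schur--Weyl duality, $\mathsf S$ is spanned by classes of composites of the $\cE_i$ and $\cF_i$, and it is a direct sum of simple ideals $\mathsf S_\pi$ indexed by the partitions $\pi$ of $k$.

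The ideals which act nontrivially on $\ext^s\bbV\otimes\ext^r\bbV$ are those with $\pi=(2^j,1^{k-2j})$ and $j\leq\min(r,s)$. For any other $\pi$, take a block $\nu$ whose multiplicities are the parts of $\pi$. Then $\cO_\nu=0$, while $1_\nu\mathsf S_\pi\neq0$ and hence $\mathsf S_\pi\subseteq\mathsf S1_\nu\mathsf S$.

Therefore $[\theta]-[\theta']$ is a linear combination of classes of projective functors which factor through blocks $\nu$ with $\cO_\nu=0$. All summands of these functors vanish on $\cO$. The claim follows from the linear independence of the classes of indecomposable projective functors.
\end{proof}

In particular $\theta_t$ is well defined up to $\simeq$, and we have
\begin{equation}\label{eq:compose}
\theta_{t'}\theta_t\simeq\theta_{t't}^{\oplus2^c},
\end{equation}
where $c$ is the number of circles. Up to $\simeq$, the functor $\theta_{t^*}$ is biadjoint to $\theta_t$, tensoring with a power of $\det$ is a move, and every projective functor is a direct sum of functors $\theta_t$.

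\section{The category of differential maps}\label{sec:diff}

\subsection{The category $\cM$}
For a finite set $\Sigma$ of weights as in theorem~\ref{thm:KV}, let $\pi_\Sigma$ be the projection of $\Omega$ onto the corresponding isotypic components.

\begin{definition}
Let $\cD(\sigma,\sigma')\subseteq\Hom_\C(L(\sigma),L(\sigma'))$ be the span of the matrix entries of the operators $\pi_{\sigma'}D\pi_\sigma$, for $D\in\cD$, with respect to bases of $R_\sigma$ and $R_{\sigma'}$. For finite-dimensional rational modules $F,F'$, a $\gl_k$--homomorphism $F\otimes L(\sigma)\to F'\otimes L(\sigma')$ is \emph{differential} if it lies in $\Hom_\C(F,F')\otimes\cD(\sigma,\sigma')$.
\end{definition}

The image of $U(\gl_n)$ in $\cD$ surjects onto every finite sum of the algebras $\End(R_\sigma)$, and each $D\in\cD$ maps an isotypic component into finitely many others. Hence
\begin{equation}\label{eq:Dpi}
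\cD\pi_\Sigma=\bigoplus_{\sigma\in\Sigma}\bigoplus_{\sigma'}\Hom(R_\sigma,R_{\sigma'})\otimes\cD(\sigma,\sigma'),
\end{equation}
and differential maps are closed under composition.

We let $\cM$ be the additive and idempotent complete category generated by the objects $F\otimes L(\sigma)$ and the differential maps. It has a faithful functor to $\cO$. So its morphism spaces are finite-dimensional and it has the Krull--Schmidt property. We let $\cM_m$ be the full subcategory of summands of finite sums of objects $\Lambda_m\otimes L(\sigma)$. For $m=0$ its objects are the finite sums of the $L(\sigma)$.

\begin{lemma}\label{lem:natural}
Projective functors act on $\cM$, and natural transformations between them act by differential maps.
\end{lemma}

\begin{proof}
Let $\eta\colon F\otimes-\to F'\otimes-$ be a natural transformation. Let $X$ be a module killed by an ideal $J$ of finite codimension in the center of $U(\gl_k)$. Evaluate $\eta$ on $U(\gl_k)/(J)$ and use naturality for the maps $1\mapsto x$, where $x\in X$. This shows that $\eta_X$ is given by an element of $\Hom(F,F')\otimes U(\gl_k)$. For $X=F''\otimes L(\sigma)$ such an element is differential, since $\gl_k$ acts on $\Omega$ through $\cD$. This applies in particular to the idempotents which cut out projective functors.
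\end{proof}

Thus all the isomorphisms and adjunctions of section~\ref{sec:proj} hold in $\cM$, compatibly with the functor to $\cO$. We will use this without further mention. The next result explains the role of $\cM$.

\begin{prop}\label{prop:image}
Each $W[\nu]$ is an object of $\cM_m$, and $A[\nu]=\End_\cM(W[\nu])$. For a finite set $T$ of blocks, the image of $U(\g)$ in $\End(\bigoplus_{\nu\in T}W[\nu])$ is $\prod_{\nu\in T}A[\nu]$.
\end{prop}

\begin{proof}
The $L(\sigma)$ are pairwise non-isomorphic and $\Lambda_m$ is finite-dimensional. So the blocks in $T$ meet $\Lambda_m\otimes L(\sigma)$ only for $\sigma$ in a finite set $\Sigma$, which gives the first claim. The compression $\cA\to\pi_\Sigma\cA\pi_\Sigma$ is a surjection of rational $GL_k$--modules, hence is surjective on invariants. The invariants of the source are the image of $U(\g)$ by \eqref{eq:FFT}, and those of the target are $\End_\cM(\pi_\Sigma W)$ by \eqref{eq:Dpi}. Now restrict to the blocks in $T$, which are stable under $\g$.
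\end{proof}

In particular $W[\nu]$ has finite length and $C[\nu]$ is finite-dimensional. The simple $A[\nu]$--modules correspond to the indecomposable objects of $\cM_m$ in the block $\nu$, and these objects are their multiplicity modules.

\begin{lemma}\label{lem:stable}
For every $m\geq0$, the category $\cM_m$ is stable under $\cF_i$ for $i\neq\ell+m$ and under $\cE_i$ for $i\neq0$.
\end{lemma}

\begin{proof}
Let $x=\sum_{u,v}e_{vu}\otimes e_{uv}$. Expressing $x$ through the Casimir element, one finds that its generalized eigenvalue is $i-k$ on $\cF_iX\subseteq Z\otimes X$, and $-i$ on $\cE_iX\subseteq Z^*\otimes X$.

Put $\varepsilon_j=-1$ for $j\leq m$ and $\varepsilon_j=1$ for $j>m$. Consider the $\gl_k$--homomorphisms
\[
Z\otimes W\to W^{\oplus(m+n)}\to Z\otimes W,\qquad z_u\otimes w\mapsto(\psi_{ju}w)_j,\quad (w_j)_j\mapsto\sum_{j,v}\varepsilon_j\,z_v\otimes\psi^*_{jv}w_j .
\]
Since $\sum_j\varepsilon_j\psi^*_{jv}\psi_{ju}=e_{uv}-d\,\delta_{uv}$, their composite is $x-d$. On $\cF_iW[\nu]$ it has the single generalized eigenvalue $i-h$, so it is invertible in $\cM$ for $i\neq h$. Both maps are differential on each block. Hence $\cF_iW[\nu]$ is a summand in $\cM$ of a sum of copies of a block of $W$.

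In the same way, the maps $z_u^*\otimes w\mapsto(\psi^*_{ju}w)_j$ and $(w_j)_j\mapsto\sum_{j,v}z_v^*\otimes\psi_{jv}w_j$ have composite $-x$, which is invertible on $\cE_iW[\nu]$ for $i\neq0$.
\end{proof}

\subsection{Types}
By theorem~\ref{thm:KV}, the labels $\vee$ and $\wedge$ of $L(\sigma)$ sit at
\begin{equation}\label{eq:labels}
\{r-n+l-\beta_l\mid 1\leq l\leq s\}\qquad\text{and}\qquad\{r+1-l+\alpha_l\mid1\leq l\leq r\},
\end{equation}
respectively. For $\ell\geq0$ we encode $\sigma$ by the set $y=\{y_1>\dots>y_n\}$, where $y_i=\sigma_i+r+1-i$. The \emph{type} of $\sigma$ is the pair $(p_-,p_+)$, where $p_-=\#\{i\mid y_i\leq0\}$ and $p_+=\#\{i\mid y_i>\ell\}$. The conditions in theorem~\ref{thm:KV} say exactly that $p_-\geq n-r$ and $p_+\geq n-s$.

\begin{lemma}\label{lem:word}
For $\ell\geq0$, the block of $L(\sigma)$ is the multiset sum of $\{1,\dots,\ell\}$ and $y$, and its word is
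\begin{equation}\label{eq:word}
\vee^{p_-}\ \wedge^{p_-+r-n}\ \vee^{p_++s-n}\ \wedge^{p_+}.
\end{equation}
The first group of letters lies at points $\leq0$ and the last at points $>\ell$.
\end{lemma}

\begin{proof}
Put $c=r-n+b$ and $c'=r-a$, so $c\leq c'$. The zero entries of $\sigma$ contribute the interval $[c+1,c']$ to $y$. By \eqref{eq:labels}, the $\wedge$'s sit at $y_1,\dots,y_a$ and on $[1,c']$, and the $\vee$'s sit at $y_{n-b+1},\dots,y_n$ and on $[c+1,\ell]$. The first claim follows from the identity of multisets $[1,c']+[c+1,\ell]=[1,\ell]+[c+1,c']$.

Bullets at points $\leq0$ are $\vee$, and bullets at points $>\ell$ are $\wedge$. A bullet in $[1,\ell]$ is not in $y$. So either it is $\leq c$ and is a $\wedge$, or it is $>c'$ and is a $\vee$. The middle exponents are obtained by counting, since there are $n-p_--p_+$ crosses.
\end{proof}

For $\ell<0$, the two sets in \eqref{eq:labels} are an arbitrary $s$--subset of $(-\infty,\ell]$ and an arbitrary $r$--subset of $[1,\infty)$. In this case every $\sigma$ has the word $\vee^s\wedge^r$, and we give it the type $(s,r)$. In all cases $\sigma$ is determined by the block of $L(\sigma)$.

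By inspection, the only ways of deleting a factor $\vee\wedge$ from the word of $L(\sigma)$ are the following.
\begin{itemize}
\item[(L)] If $p_->\max(0,n-r)$, delete the last letter of the first group together with its right neighbor. This gives the word of type $(p_--1,p_+)$.
\item[(R)] If $p_+>\max(0,n-s)$, delete the first letter of the last group together with its left neighbor. This gives the word of type $(p_-,p_+-1)$.
\item[(C)] If the type is $(n-r,n-s)$, or if $\ell<0$, the word is $\vee^{p_-}\wedge^{p_+}$. This deletion and all further ones must take place at the junction of the two groups.
\end{itemize}
Notice that after a deletion (C) the word is shorter than the word of any type.

\begin{lemma}\label{lem:LR}
Let $z$ be a matching without cups from the block of $L(\sigma)$ to the block of $L(\sigma_0)$. Suppose that its caps perform a possibly empty sequence of deletions \textup{(L)} and \textup{(R)}, leading from the type of $\sigma$ to the type of $\sigma_0$. Then $\theta_zL(\sigma)\cong L(\sigma_0)$ in $\cM$.
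\end{lemma}

\begin{proof}
Let $\ell\geq0$. Shifting one element of $y$ by one step within one of the three regions $(-\infty,0]$, $[1,\ell]$, $[\ell+1,\infty)$ is a move $\cE_i$ or $\cF_i$ with $i\neq0,\ell$. Such steps connect any two weights of the same type. The same holds for $\ell<0$, by shifting the labels \eqref{eq:labels}.

If (L) is possible, then $[1,\ell]\not\subseteq y$, so we can first arrange that $0\in y$ and $1\notin y$. The deletion is then performed by $\cF_0$. Similarly (R) is performed by $\cE_\ell$. In both cases $\ell\geq1$.

So $z$ is realized without using $\cF_\ell$ or $\cE_0$, and lemma~\ref{lem:stable} for $m=0$ gives $\theta_zL(\sigma)\in\cM_0$. This object is simple by theorem~\ref{thm:BS}. Hence it is isomorphic in $\cM$ to some $L(\sigma_1)$, and $\sigma_1=\sigma_0$ since the blocks agree.
\end{proof}

\subsection{Two objects with the same underlying module}
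Suppose that $\max(r,s)\leq n<k$, and let $1\leq\kappa\leq\ell$. The two types
\[
\tau^-_\kappa=(n-r+\kappa,\ n-s),\qquad \tau^+_\kappa=(n-r,\ n-s+\kappa)
\]
have the same word $\vee^{n-r+\kappa}\wedge^{n-s+\kappa}$, and their blocks have $\ell-\kappa$ crosses. For any block $\mu$ with $\ell-\kappa$ crosses we define
\[
S^\pm_\mu=\theta_zL(\sigma)\in\cM,
\]
where $\sigma$ has type $\tau^\pm_\kappa$ and $z$ is the move to $\mu$. By lemma~\ref{lem:LR} and \eqref{eq:compose}, this does not depend on $\sigma$ up to isomorphism in $\cM$.

\begin{lemma}\label{lem:twins}
The objects $S^+_\mu$ and $S^-_\mu$ are simple and isomorphic in $\cO$, but they are not isomorphic in $\cM$.
\end{lemma}

\begin{proof}
The first claim follows from theorem~\ref{thm:BS}. The weights $\sigma^+=(\kappa^r,0^{n-r})$ and $\sigma^-=(0^{n-s},(-\kappa)^s)$ have types $\tau_\kappa^+$ and $\tau^-_\kappa$. By theorem~\ref{thm:KV}, $L(\sigma^+)\cong\det^\kappa\otimes L(\sigma^-)$ in $\cO$.

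Suppose that $S_\mu^-\cong S_\mu^+$ in $\cM$, and apply the move from $\mu$ to the block of $L(\sigma^+)$. Since tensoring with $\det^\kappa$ is a move, we obtain a differential isomorphism $\det^\kappa\otimes L(\sigma^-)\to L(\sigma^+)$. So the character $\det^\kappa$ of $GL_k$ occurs in $\cD(\sigma^-,\sigma^+)$, hence in $\cD$, and hence in $\operatorname{gr}\cD$. The latter is the algebra of polynomial functions of $n$ vectors and $n$ covectors. Since $n<k$, the first fundamental theorem for $SL_k$ says that its $SL_k$--invariants are generated by contractions, so they are $GL_k$--invariant. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:caps}
Let $v$ and $v'$ be matchings without caps from a block $\mu$ to the blocks of $L(\sigma)$ and $L(\sigma')$. Put $X_0=\theta_{v^*}L(\sigma)$ and $X_0'=\theta_{v'^*}L(\sigma')$, and suppose that some homomorphism $X_0\to X_0'$ is not differential. Then $\max(r,s)\leq n<k$. Moreover, $v^*$ and $v'^*$ consist of deletions \textup{(L)} and \textup{(R)}, and they lead to the two types $\tau^+_\kappa$, $\tau^-_\kappa$ for some $\kappa$. In particular, $X_0$ and $X'_0$ are isomorphic in $\cM$ to $S^+_\mu$ and $S^-_\mu$, in some order.
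\end{prop}

\begin{proof}
By theorem~\ref{thm:BS}, $X_0$ and $X_0'$ are simple and have the same word. The matching $v^*$ performs deletions (L) and (R), leading to some type $\tau$, followed by $c\geq0$ deletions (C). By lemma~\ref{lem:LR}, $X_0\cong\theta_zL(\sigma_0)$ in $\cM$, where $\sigma_0$ is any weight of type $\tau$ and $z$ consists of these $c$ nested caps. Define $\tau'$ and $c'$ in the same way for $v'^*$.

If $(\tau,c)=(\tau',c')$, then $X_0\cong X_0'$ in $\cM$, so every homomorphism between them is differential. This is the case whenever $c$ or $c'$ is positive, as we see by comparing the lengths of the words. So $c=c'=0$, and $\tau\neq\tau'$ are two types with the same word.

A word \eqref{eq:word} which contains the factor $\wedge\vee$ determines its type. Hence each of $\tau,\tau'$ satisfies $p_-=n-r$ or $p_+=n-s$. They have the same sum $p_-+p_+\leq n$, so they are $\tau^+_\kappa$ and $\tau^-_\kappa$ with $1\leq\kappa\leq\ell$. In particular $n\geq r$ and $n\geq s$.
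\end{proof}

\section{The centralizer for $q=1$}\label{sec:classical}

\subsection{The objects of $\cM_m$}
We first restrict the matchings which can occur in $W$.

\begin{lemma}\label{lem:anchor}
Let $\ell\geq1$ and let $\sigma$ have type $(p_-,p_+)$. Let $u$ be a matching from the block of $L(\sigma)$ to $\nu$ such that $\theta_u$ occurs in $\Lambda_m\otimes-$ and $\theta_uL(\sigma)\neq0$. Then $j_-\leq p_-$ and $j_+\leq p_+$. Moreover, $u$ joins the first $j_-$ bullets of $\nu$ to the first $j_-$ letters of the word of $L(\sigma)$, and the last $j_+$ bullets to the last $j_+$ letters.
\end{lemma}

\begin{proof}
The module $\Lambda_m$ is a summand of a sum of tensor powers of $Z$. By theorem~\ref{thm:BS}(i), $u$ is therefore the matching of a composite of functors $\cF_i$ which does not kill $L(\sigma)$. The last $r$ coordinates of all weights of $Z^{\otimes c}\otimes L(\sigma)$ are non-negative. So none of the intermediate blocks has a cross at a point $\leq0$. Consequently each $\cF_i$ with $i<0$ in the composite is a move ${\bullet}{\circ}\to{\circ}{\bullet}$. The functor $\cF_0$ takes the last bullet out of the region $(-\infty,0]$, and the other $\cF_i$ do not touch this region. By induction, at each stage the bullets in $(-\infty,0]$ are joined to an initial segment of the first $p_-$ letters.

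For the right-hand side we use $\Lambda_m\cong\det^m\otimes\Lambda_m^*$. It shows that $u$ is also the matching of the shift by $m$ followed by a composite of functors $\cE_i$. After the shift, the last $p_+$ letters are those at points $>h$. The first $s$ coordinates of all weights of $(Z^*)^{\otimes c}\otimes\det^m\otimes L(\sigma)$ are at most $d$. So no cross appears at a point $>h$, and the same argument applies.
\end{proof}

Now let $\nu$ be critical. Then $\max(r,s)\leq n<k$, and the number $\kappa=\ell-j_\times$ satisfies $1\leq\kappa\leq\ell$. So the objects $S^\pm_\nu$ are defined.

\begin{lemma}\label{lem:occurs}
If $\nu$ is critical, then $S^+_\nu$ and $S^-_\nu$ belong to $\cM_m$.
\end{lemma}

\begin{proof}
Let $(p_-,p_+)$ be either of the types $\tau^\pm_\kappa$. By \eqref{eq:critical} we have $p_-\geq j_-$ and $p_+\geq j_+$. Choose $\sigma$ of this type such that $y_1,\dots,y_{p_+}>h$. Since $\Lambda_m$ contains the trivial module, $L(\sigma)\in\cM_m$. The block of $L(\sigma)$ has $j_\times$ crosses, all in $I$, and it has $p_-$ bullets to the left and $p_+$ to the right of $I$.

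Moves which stay inside $I$, or on one side of it, preserve $\cM_m$ by lemma~\ref{lem:stable}. So do the moves $\cF_0$ and $\cE_h$, which bring a bullet onto an empty endpoint of $I$. Use them to bring in $p_--j_-$ bullets from the left and $p_+-j_+$ from the right, each time moving a $\circ$ of $I$ to the relevant endpoint first. Such a $\circ$ always exists, because the number of occupied points of $I$ increases by one at each step and ends up equal to that of $\nu$. Finally, rearrange the three regions to reach $\nu$. The total matching is a move, so the resulting object is $S^\pm_\nu$.
\end{proof}

Let $\Cups(\nu)$ be the set of ways to join at most $\kappa-1$ pairs of bullets of $\nu$ in $I$ by non-crossing cups, with no unjoined bullet between the two ends of a cup. The number $f$ of bullets in $I$ is $k-2j_\times-j_--j_+\geq2\kappa$. There are $\binom fc-\binom f{c-1}$ such diagrams with exactly $c$ cups, hence
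\[
|\Cups(\nu)|=\binom f{\kappa-1}.
\]
For $w\in\Cups(\nu)$, let $\nu_w$ be obtained from $\nu$ by replacing the ends of each cup by $\times$ and $\circ$. This block is again critical. We regard $w$ as a matching without caps from $\nu_w$ to $\nu$, and put
\[
Y^\pm_w=\theta_wS^\pm_{\nu_w}.
\]
Applying $\theta_w$ to an isomorphism $S^-_{\nu_w}\to S^+_{\nu_w}$ in $\cO$, we get an isomorphism $\varphi_w\colon Y^-_w\to Y^+_w$ in $\cO$.

\begin{lemma}\label{lem:Y}
The objects $Y_w^+$ and $Y_w^-$ are indecomposable summands of $W[\nu]$ in $\cM$, and they are not isomorphic in $\cM$.
\end{lemma}

\begin{proof}
The matching $w$ is a composite of cups and moves inside $I$. So $Y^\pm_w\in\cM_m$ by lemmas~\ref{lem:stable} and~\ref{lem:occurs}. For a simple module $L$ we have $\Hom_\cO(Y^\pm_w,L)=\Hom_\cO(S^\pm_{\nu_w},\theta_{w^*}L)$. By theorem~\ref{thm:BS} this space is one-dimensional for one $L$ and zero for all others. Thus $Y^\pm_w$ has a simple head and is indecomposable, so it is a summand of $W[\nu]$ by the Krull--Schmidt property. Finally, by \eqref{eq:compose} the object $\theta_{w^*}Y^\pm_w$ is a nonzero sum of copies of $S^\pm_{\nu_w}$. The last claim therefore follows from lemma~\ref{lem:twins}.
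\end{proof}

\subsection{Generators}
By lemma~\ref{lem:Y}, we can regard $\varphi_w$ and $\varphi_w^{-1}$ as elements of $C[\nu]$. They are mutually inverse isomorphisms between the multiplicity modules of two non-isomorphic simple $\g$--modules.

\begin{theorem}\label{thm:classical}
If $\nu$ is not critical, then $A[\nu]=C[\nu]$. If $\nu$ is critical, then $A[\nu]\neq C[\nu]$ and
\[
C[\nu]=A[\nu]+\sum_{w\in\Cups(\nu)}\big(A[\nu]\,\varphi_w\,A[\nu]+A[\nu]\,\varphi_w^{-1}A[\nu]\big).
\]
\end{theorem}

\begin{proof}
For $\nu$ critical the inequality follows from lemma~\ref{lem:Y}, since $\Cups(\nu)$ contains the diagram without cups.

For any $\nu$, the object $W[\nu]$ is a direct sum in $\cM$ of nonzero objects $\theta_uL(\sigma)$ with $\theta_u$ occurring in $\Lambda_m\otimes-$. Let $X=\theta_uL(\sigma)$ and $X'=\theta_{u'}L(\sigma')$ be two of them. Suppose that not all homomorphisms $X\to X'$ are differential. By proposition~\ref{prop:image}, it suffices to show that $\nu$ is then critical, and that each such homomorphism is a sum of maps $g'\varphi_w^{\pm1}g$ with $g,g'$ differential.

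\emph{Step 1: reduction to simple modules.} Factor the matching $u^*u'$ as $vv'^*$, where $v$ and $v'$ have no caps. Their common source $\mu$ can be any block with the right number of bullets. Put $X_0=\theta_{v^*}L(\sigma)$ and $X'_0=\theta_{v'^*}L(\sigma')$. By \eqref{eq:compose}, $\theta_{u^*}X'\cong(\theta_vX_0')^{\oplus2^c}$ for some $c$. So adjunction gives
\begin{equation}\label{eq:adj}
\Hom(X,X')\cong\Hom(L(\sigma),\theta_vX_0')^{\oplus2^c}\cong\Hom(X_0,X_0')^{\oplus2^c},
\end{equation}
both in $\cM$ and in $\cO$. An element $\varphi$ of one summand on the right corresponds to
\begin{equation}\label{eq:factor}
X\longrightarrow\theta_u\theta_vX_0\xrightarrow{\ \theta_u\theta_v(\varphi)\ }\theta_u\theta_vX_0'\longrightarrow X'.
\end{equation}
The first arrow comes from a unit. The last one is the inclusion of a summand of $\theta_u\theta_{u^*}X'$ followed by a counit. So both are differential. By \eqref{eq:adj} and proposition~\ref{prop:caps}, the matchings $v^*$ and $v'^*$ lead to the two types $\tau^\pm_{\kappa_0}$, for some $\kappa_0\geq1$. The objects $X_0$, $X_0'$ are $S^+_\mu$, $S^-_\mu$ in some order, and $\mu$ has $\ell-\kappa_0$ crosses.

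\emph{Step 2: the block $\nu$ is critical.} Let $w=uv$, a matching from $\mu$ to $\nu$. We have $u'^*w=v'v^*v=v'$. Since $v'$ has no caps, neither has $w$. So $\nu$ has at least as many bullets as $\mu$, and $j_\times\leq\ell-\kappa_0<\ell$.

By lemma~\ref{lem:anchor}, both $\sigma$ and $\sigma'$ have $p_-\geq j_-$, and $u^*u'$ joins the first $j_-$ letters of their words to each other. So these letters are deleted neither by $v^*$ nor by $v'^*$. A deletion (L) removes the letter in position $p_-$, hence both final types still have $p_-\geq j_-$. One of them has $p_-=n-r$, so $j_-\leq n-r$. Symmetrically, $j_+\leq n-s$. As $W[\nu]\neq0$, the crosses of $\nu$ lie in $I$. Thus $\nu$ is critical.

\emph{Step 3: factorization.} Step~2 also shows that the bullets of $\nu$ outside $I$ are joined by $w$ to bullets of $\mu$. So all cups of $w$ lie in $I$. Their number is $\ell-\kappa_0-j_\times\leq\kappa-1$, hence $w\in\Cups(\nu)$. We may take $\mu=\nu_w$. By \eqref{eq:compose}, the middle arrow of \eqref{eq:factor} is then, up to differential isomorphisms and a scalar, a direct sum of copies of $\varphi_w$ or of $\varphi_w^{-1}$. This completes the proof.
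\end{proof}

\begin{remark}
Step~1 applies to any two objects $\theta_uL(\sigma)$. Together with lemma~\ref{lem:twins}, it shows that $\cM\to\cO$ is full if and only if $n<\max(r,s)$ or $n\geq r+s$. In other words, this is the exact range in which all $\gl_k$--finite linear maps between the modules $L(\sigma)$ are matrix entries of polynomial differential operators.
\end{remark}

\section{The quantum double centralizer theorem}\label{sec:quantum}

\subsection{Comparison with $q=1$}
Let $\K=\C((\hbar))$, and embed $\C(q)$ into $\K$ by $q=e^{-\hbar/2}$. This choice matches the coproduct of \cite{QS19} with that of \cite{Gee07}. A subscript $\K$ denotes extension of scalars. We need the following result, which for $mn=0$ is due to Drinfeld \cite{Dri90}.

\begin{theorem}[{\cite{Gee06}, \cite[Theorem~1.1 and \S1.1]{Gee07}}]\label{thm:Geer}
Let $m\neq n$. There is an isomorphism of superalgebras $U_\hbar(\fsl_{m|n})\cong U(\fsl_{m|n})[[\hbar]]$ which is the identity on the Cartan subalgebra. It carries the quantum coproduct to a conjugate $J^{-1}\Delta(\cdot)J$ of the classical one.
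\end{theorem}

\begin{prop}\label{prop:compare}
Let $m,n$ be arbitrary. There are isomorphisms $(W^q_\lambda)_\K\cong(W_\lambda)_\K$, preserving $\g$--weights, with the following property. On every finite sum of these spaces of the same degree $N$, they identify the images of $U_q(\g)_\K$ and $U(\g)_\K$.
\end{prop}

\begin{proof}
Suppose first that $m\neq n$. In a fixed degree, $\g$--weights are determined by $\fsl_{m|n}$--weights. So the two images are those of $U_\hbar(\fsl_{m|n})$ and $U(\fsl_{m|n})$, extended to $\K$. Through theorem~\ref{thm:Geer}, $(\ext_q^aV)_\K$ becomes a classical module with the character of the simple module $\ext^a\C^{m|n}$. Hence it is isomorphic to that module over $\K$. The same holds for the duals, and the twist $J$ identifies the tensor products.

Now let $m=n$. We compare with $\tilde\g=\gl_{m+1|n}$, whose vector representation $\tilde V$ has an additional first basis vector of weight $\epsilon_0$. Over the Levi subalgebra $\gl_1\oplus\g$ we have
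\[
\ext_q^a\tilde V\cong\ext_q^aV\oplus\big(\C(q)_{\epsilon_0}\otimes\ext_q^{a-1}V\big).
\]
Consider the summand of \eqref{eq:W} for $\tilde\g$ with exponents $b_j+1$ and $a_i$. The smallest possible coefficient of $\epsilon_0$ in its weights is $-s$, and the corresponding subspace is $W^q_\lambda$ as a $U_q(\g)$--module. By the triangular decomposition, the compression of the action of $U_q(\tilde\g)$ to a finite sum of these subspaces is the image of $U_q(\g)$. The same statements hold for $q=1$. The isomorphisms for $\tilde\g$ preserve weights, so they restrict to the required ones.
\end{proof}

We can now prove Main Theorem~\ref{main:2}.

\begin{theorem}\label{thm:quantum}
The algebra $C^q[\nu]$ is finite-dimensional, and it equals $A^q[\nu]$ if and only if $\nu$ is not critical. If $\nu$ is critical, then there are $\binom f{\kappa-1}$ isomorphisms between multiplicity modules of non-isomorphic simple $U_q(\g)$--modules which, with their inverses and the identity, generate $C^q[\nu]$ as an $A^q[\nu]$--bimodule.

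Moreover, the double centralizer property holds for $W^{q,N}$ if and only if no critical block has degree $N$.
\end{theorem}

\begin{proof}
By theorem~\ref{thm:QS} and lemma~\ref{lem:classicalQS}, the isomorphisms of proposition~\ref{prop:compare} also identify the images of $\Ud_q(\gl_k)_\K$ and $\Ud(\gl_k)_\K$, together with their weight idempotents. So they match submodules, as well as the highest weights of simple subquotients. Hence $W^q[\nu]_\K\cong W[\nu]_\K$.

This module has finite length, so it is generated by finitely many weight spaces. An endomorphism is determined by its restriction to these, and the possible restrictions are cut out by linear equations over the ground field. So taking the centralizer commutes with extension of scalars, and we obtain an isomorphism of pairs
\[
\big(A^q[\nu]\subseteq C^q[\nu]\big)_\K\cong\big(A[\nu]\subseteq C[\nu]\big)_\K .
\]
The first claim now follows from theorem~\ref{thm:classical}.

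The simple $A^q[\nu]$--modules have one-dimensional highest weight spaces, hence are absolutely simple. So there are non-conjugate primitive idempotents $e^+_w,e^-_w\in A^q[\nu]$ whose conjugacy classes over $\K$ correspond to $Y^+_w$ and $Y^-_w$. Consider the tuples in $\prod_we_w^+C^q[\nu]e_w^-$ consisting of isomorphisms which, with their inverses and the identity, generate the bimodule $C^q[\nu]$. They form a Zariski open subset of an affine space. It has a $\K$--point by theorem~\ref{thm:classical}, so it has a point over the infinite field $\C(q)$. This proves the second claim.

Finally, the centralizer on $W^{q,N}$ is the product of the $C^q[\nu]$ over the blocks of degree $N$. By propositions~\ref{prop:image} and~\ref{prop:compare}, the image of $U_q(\g)$ in any finite subproduct is the product of the $A^q[\nu]$. Each $W^q[\nu]$ is finitely generated, and each finite-dimensional subspace lies in finitely many blocks. So the double centralizer property holds if and only if $A^q[\nu]=C^q[\nu]$ for all blocks $\nu$ of degree $N$.
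\end{proof}

\subsection{The critical degrees}
It remains to list the degrees \eqref{eq:degree} of the critical blocks.

\begin{corollary}\label{cor:main}
The double centralizer property fails for $W^{q,N}$ if and only if conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Main Theorem~\ref{main:1} hold.
\end{corollary}

\begin{proof}
If a critical block exists, then $\max(r,s)\leq n<k$ by \eqref{eq:critical}. Counting its entries gives
\[
k\leq j_-+j_++h+j_\times\leq(2n-k)+(\ell+m)+(\ell-1)=k+m-1,
\]
so $m\geq1$. Hence (a) is necessary, and we assume it from now on. The reflection $i\mapsto h+1-i$ exchanges the critical blocks for $(r,s)$ and for $(s,r)$, and it changes the sign of $N$. It also exchanges (b) and (c), so we may assume $r\geq s$.

Suppose $n>r$. Put $\ell-1$ crosses and two bullets in $I$, which is possible since $h\geq\ell+1$. Put $n-r$ bullets to the left of $I$ and $n-s$ bullets to the right. This block is critical. Sliding its leftmost or its rightmost bullet outwards gives critical blocks of every degree.

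Suppose $n=r$. Then a critical block has only positive entries and at most $s-1$ crosses. So the sum of its entries is at least that of
\[
\nu_{\min}=\{1,1,2,2,\dots,s-1,s-1,\ s,s+1,\dots,r+1\}.
\]
This block is critical, because $j_+=\max(0,r+1-s-m)\leq r-s$. Its degree is
\[
\binom s2+\binom{r+2}2-s(m-r)-\binom{r+s+1}2=r+1-s(m+1).
\]
Hence (b) is necessary. If $r>s$, then (c) is automatic, and increasing the largest entry of $\nu_{\min}$ gives critical blocks of all larger degrees.

Finally let $n=r=s$. The critical blocks are now those contained in $I$ and having at least two bullets. By symmetry their degrees lie between $1-mn$ and $mn-1$, which is the range given by (b) and (c). The replacements
\[
{\bullet}{\circ}\to{\circ}{\bullet},\qquad{\times}{\bullet}\to{\bullet}{\times},\qquad{\times}{\circ}\to{\bullet}{\bullet}
\]
inside $I$ raise the degree by one and keep the block critical. So does ${\bullet}{\bullet}\to{\circ}{\times}$ when there are more than two bullets. The only critical block to which none of these applies is ${\circ}\cdots{\circ}\,{\bullet}{\bullet}\,{\times}\cdots{\times}$, the reflection of $\nu_{\min}$. Starting from $\nu_{\min}$, we therefore reach every degree in the range.
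\end{proof}

\begin{example}
For $m=n=r=s=1$ the only critical block is $\{1,2\}$, and it has degree $0$. This is the module of \cite[Example~7.10]{QS19}, and $\kappa=1$. Its two $\gl_{1|1}$--weight spaces of weights $\pm(\epsilon_1-\epsilon_2)$ are isomorphic simple Verma modules for $U_q(\gl_2)$. An isomorphism between them has weight $\pm2(\epsilon_1-\epsilon_2)$, so it cannot come from $U_q(\gl_{1|1})$, where $E^2=F^2=0$. By theorem~\ref{thm:quantum}, adjoining this isomorphism and its inverse gives the whole centralizer. For $\gl_{1|1}$ and every other choice of $r$, $s$ and $N$, the double centralizer property holds.
\end{example}

\end{document}
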